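\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\scxy}{\mathcal{SC}_{\{x,y\}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title[Simplicial Categories and Moore Paths]%
{The Model Category Structure on Simplicial Categories via Moore Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Bergner's theorem that small simplicial
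categories form a right proper, cofibrantly generated model
category. The proof rests on one explicit construction, which uses
Moore paths to factor any functor as a weak equivalence followed by
a fibration.
\end{abstract}

\maketitle

\section{Introduction}

Categories enriched over simplicial sets, here called
\emph{simplicial categories}, are one of the standard models for
homotopy theories. Bergner \cite{bergner} proved that they form a
model category. Her proof has two difficult steps. One shows that
every homotopy equivalence in a simplicial category extends to a map
out of a contractible ``interval.'' It uses the theorem of Dwyer and
Kan on groupoid completion \cite[9.5]{dk}. The other shows that
pushouts of the generating acyclic cofibrations are weak
equivalences. It uses the properness of their model structures for a
fixed set of objects \cite[7.3]{dk}.

Later proofs allow more general enrichments, and they too depend on
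the homotopical behavior of pushouts. Lurie \cite[A.3.2]{lurie}
works with left properness, and describes fibrations under an
additional invertibility hypothesis. Berger and Moerdijk \cite{bm}
rely on their Interval Cofibrancy Theorem, and Muro \cite{muro} on a
detailed study of pushouts of free enriched functors. Stanculescu
\cite{stan} gives a different treatment of the second step, but
takes a form of the first from \cite{bergner}.

In this paper we prove Bergner's theorem, including her descriptions
of all the fibrations and of the generating sets, using only the
small object argument and textbook facts about simplicial sets and
spaces. We never need to determine the homotopy type of a pushout of
simplicial categories, and we use neither simplicial localization
nor the model structures for a fixed set of objects.

Let $\SC$ be the category of small simplicial categories and
enriched functors. We write $\cC(a,b)$ for the function complex from
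$a$ to $b$ in $\cC$, and call its vertices \emph{morphisms}. Taking
components of all function complexes gives an ordinary category
$\pi_0\cC$. A morphism is a \emph{homotopy equivalence} if its class
in $\pi_0\cC$ is invertible. The three classes of maps of
\cite{bergner} are as follows.

\begin{enumerate}
\item A map $f:\cC\to\cD$ is a \emph{weak equivalence} if
\begin{itemize}
\item (W1) every map $\cC(a,a')\to\cD(fa,fa')$ is a weak equivalence
of simplicial sets, and
\item (W2) $\pi_0f$ is an equivalence of categories.
\end{itemize}

\item It is a \emph{fibration} if
\begin{itemize}
\item (F1) every map $\cC(a,a')\to\cD(fa,fa')$ is a Kan fibration,
and
\item (F2) for every object $a$ of $\cC$, every homotopy equivalence
$e:fa\to b$ in $\cD$ is the image of a homotopy equivalence
$d:a\to a'$ in $\cC$.
\end{itemize}

\item It is a \emph{cofibration} if it has the left lifting property
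with respect to all acyclic fibrations.
\end{enumerate}
As usual, an \emph{acyclic} (co)fibration is one which is also a
weak equivalence.

\begin{theorem}[Bergner]\label{MC}
These three classes make $\SC$ a model category.
\end{theorem}

To describe the generating sets, let $\{x\}$ be the terminal
simplicial category, with object $x$. For a simplicial set $X$, let
$UX$ have objects $x$ and $y$, with $UX(x,y)=X$ and only identities
otherwise. A map $UX\to\cC$ is thus a pair of objects $a,a'$
together with a map $X\to\cC(a,a')$. We write $\dot\Delta[n]$ and
$V[n,k]$ for the boundary and the $k$th horn of $\Delta[n]$. A
simplicial set $X$ is \emph{weakly contractible} if $X\to\Delta[0]$
is a weak equivalence.

Let $\scxy$ consist of the simplicial categories with object set
$\{x,y\}$ and the functors which fix both objects. We call an object
$\cH$ of $\scxy$ an \emph{interval} if its four function complexes
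are weakly contractible and have countably many simplices, and
$\{x\}\amalg\{y\}\to\cH$ is a cofibration in $\scxy$. The last
condition means that this map has the left lifting property with
respect to the maps of $\scxy$ satisfying W1 and F1. Bergner's
generating sets are
\begin{itemize}
\item (C1) $U\dot\Delta[n]\to U\Delta[n]$ for $n\geq 0$,
\item (C2) $\emptyset\to\{x\}$,
\item (A1) $UV[n,k]\to U\Delta[n]$ for $n\geq 1$ and $0\leq k\leq n$,
\item (A2) $\{x\}\to\cH$, for one interval $\cH$ from each
isomorphism class in $\scxy$.
\end{itemize}

\begin{theorem}[Bergner]\label{CG}
The model category $\SC$ is right proper and cofibrantly generated.
The maps in C1 and C2 are generating cofibrations, and those in A1
and A2 are generating acyclic cofibrations.
\end{theorem}

Our method is to write down a factorization of an arbitrary map
$f:\cC\to\cD$ as a weak equivalence followed by a fibration. The
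objects of the middle category are the homotopy equivalences
$fa\to b$, and its maps are squares which commute up to a Moore
path. Once this factorization is available, the remaining lifting
and factorization axioms are formal. The existence of enough
intervals, which is needed only for Theorem \ref{CG}, comes from the
special case $\cC=\{x\}$.

The ingredients have been used before. The closest work is that of
Amrani \cite[\S 2]{amrani}, who built a path object for topological
categories from such squares, following the differential graded
constructions of Drinfeld \cite{drinfeld} and Tabuada
\cite{tabuada}. The category $\cQ$ below is the mapping path version
of his construction; see also \cite[Appendix A]{horev} for slice
categories. Amrani assumes Bergner's theorem and uses his path
object to transfer it to topological categories. Our observation is
that, after one pullback, the construction applies to all simplicial
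categories, fibrant or not, and then proves Bergner's theorem
itself. Pulling back along a fibrant replacement is a device of
Bousfield and Friedlander \cite[Appendix A]{bf}. The deduction of
the lifting axiom from a factorization is a standard relative of
Quillen's path object argument \cite[II.4]{quillen}; a version
credited to Cisinski and Joyal is in \cite[Lemma 1.1]{stan}. The
elementary Propositions \ref{Axioms}, \ref{AFibs}, and \ref{Proper},
and the idea of passing to countable intervals, are from
\cite{bergner}. We include their proofs.

We construct the factorization in section 2. In section 3 we deduce
Theorem \ref{MC} and right properness. In section 4 we identify the
generating acyclic cofibrations, using a lemma whose proof occupies
section 5.

\section{The Factorization}

All spaces, including products, subspaces, and mapping spaces, are
taken in the category of compactly generated weak Hausdorff spaces.
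We use the following standard facts; see \cite[Ch.~3]{hovey} and
\cite[13.1, 13.3]{hirsch}.

\begin{itemize}
\item (S1) Simplicial sets form a model category, whose fibrations
and acyclic fibrations are detected by lifting against the maps
$V[n,k]\to\Delta[n]$ and $\dot\Delta[n]\to\Delta[n]$, respectively.
It is right proper: the pullback of a weak equivalence along a
fibration is a weak equivalence.

\item (S2) Consequently, if a map from a diagram
$X\to Y\leftarrow Z$ to a diagram $X'\to Y'\leftarrow Z'$ consists
of three weak equivalences, and $Z\to Y$ and $Z'\to Y'$ are
fibrations, then $X\times_YZ\to X'\times_{Y'}Z'$ is a weak
equivalence.

\item (S3) Geometric realization $|-|$ preserves finite products.
Its right adjoint $\Sing$ takes Serre fibrations to Kan fibrations
and homotopy equivalences to weak equivalences. The unit
$\eta:X\to\Sing|X|$ is a weak equivalence for every $X$.
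\end{itemize}

By S3, we can apply $|-|$ and $\Sing$ to function complexes and
mapping spaces, obtaining adjoint functors between simplicial and
topological categories. The unit $\eta:\cC\to\Sing|\cC|$ satisfies
W1.

\begin{lemma}\label{Equiv}
Let $e:b\to b'$ be a morphism of a simplicial category $\cC$.
\begin{enumerate}
\item If $e$ is a homotopy equivalence, then
$e_*:\cC(a,b)\to\cC(a,b')$ and $e^*:\cC(b',a)\to\cC(b,a)$ are weak
equivalences for all $a$.
\item If $e_*$ is a weak equivalence for all $a$, then $e$ is a
homotopy equivalence.
\item Every map in $\SC$ preserves homotopy equivalences, and a map
satisfying W1 also reflects them.
\end{enumerate}
\end{lemma}

\begin{proof}
Composition with two morphisms in the same component gives homotopic
maps on realizations. Hence an inverse of $e$ in $\pi_0\cC$ provides
homotopy inverses of $|e_*|$ and $|e^*|$, proving (1). Part (2) is
the Yoneda lemma in $\pi_0\cC$. For (3), functors preserve
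isomorphisms, and if $f$ satisfies W1 then $\pi_0f$ is fully
faithful and so reflects them.
\end{proof}

The following result is the heart of the paper.

\begin{prop}\label{Factor}
Every map $f:\cC\to\cD$ in $\SC$ is a composite
\[ \xymatrix@1{\cC \ar[r]^j & \cP \ar[r]^p & \cD} \]
of a weak equivalence $j$ and a fibration $p$.
\end{prop}

To prepare for the proof, recall that a \emph{Moore path} of length
$r\geq 0$ in a space $T$ is a map $\gamma:[0,r]\to T$. Extending
$\gamma$ to be constant after time $r$, we topologize the set of
Moore paths as a subspace of $[0,\infty)\times T^{[0,\infty)}$. We
write $\gamma*\delta$ for $\gamma$ followed by $\delta$, whose
length is the sum of the two lengths. This operation is continuous
and strictly associative, and the paths $c_z$ of length zero at
points $z\in T$ are strict units.

For a map $\varphi:S\to T$, let $N(\varphi)$ be the space of pairs
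$(u,\gamma)$ where $u\in S$ and $\gamma$ is a Moore path starting at
$\varphi(u)$. We recall its classical properties.

\begin{lemma}\label{Moore}
The projection $N(\varphi)\to S$ is a homotopy equivalence, and the
endpoint map $N(\varphi)\to T$ is a Serre fibration.
\end{lemma}

\begin{proof}
The projection has the section $u\mapsto(u,c_{\varphi(u)})$.
Restricting each path of length $r$ to $[0,\tau r]$, for
$0\leq\tau\leq1$, deforms $N(\varphi)$ onto this section. Next,
given a map $z\mapsto(u_z,\gamma_z)$ into $N(\varphi)$ and a
homotopy $(z,\tau)\mapsto h_z(\tau)$ in $T$ starting at the
endpoints of the $\gamma_z$, the formula
$(z,\tau)\mapsto(u_z,\gamma_z*h_z|_{[0,\tau]})$ defines a lift of
the homotopy.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Factor}]
We first define a topological category $\cQ$. Its objects are the
triples $\xi=(a,b,e)$, where $a$ is an object of $\cC$ and
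$e:fa\to b$ is a homotopy equivalence in $\cD$. For
$\xi'=(a',b',e')$, let $\cQ(\xi,\xi')$ be the space of triples
$(u,\gamma,v)$ such that
\[ u\in|\cC(a,a')|,\qquad v\in|\cD(b,b')|, \]
and $\gamma$ is a Moore path in $|\cD(fa,b')|$ from $e'\circ fu$ to
$v\circ e$. Composition is given by
\[ (u',\gamma',v')\circ(u,\gamma,v)
=\bigl(u'u,\ (\gamma'\circ fu)*(v'\circ\gamma),\ v'v\bigr), \]
where a path is composed with a point pointwise. The two paths meet
at $v'\circ e'\circ fu$, so the formula makes sense. The identity of
$\xi$ is $(\id_a,c_e,\id_b)$. Composition is associative because
both bracketings of a triple composite have the path
\[ (\gamma''\circ fu'\circ fu)*(v''\circ\gamma'\circ fu)
*(v''\circ v'\circ\gamma). \]
The first and last coordinates define functors $\cQ\to|\cC|$ and
$\cQ\to|\cD|$.

Now define $\cP$ as the pullback
\[ \cP=\Sing\cQ\times_{\Sing|\cD|}\cD. \]
It has the same objects as $\cQ$, and its morphisms are the triples
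$(u,\gamma,v)$ in which $v$ is a vertex. It comes with projections
$p:\cP\to\cD$ and $q:\cP\to\Sing|\cC|$. There is a functor
$|\cC|\to\cQ$ given by
\[ a\mapsto(a,fa,\id_{fa}),\qquad u\mapsto(u,c_{fu},fu). \]
Its adjoint, together with $f$, defines $j:\cC\to\cP$. We have
$pj=f$ and $qj=\eta$.

We next examine function complexes. Fix $\xi$ and $\xi'$, and let
$\varphi:|\cC(a,a')|\to|\cD(fa,b')|$ be the map
$u\mapsto e'\circ fu$. By definition,
\[ \cQ(\xi,\xi')=N(\varphi)\times_{|\cD(fa,b')|}|\cD(b,b')|. \]
Since $\Sing$ preserves pullbacks, the square in the diagram
\[ \xymatrix{
\cP(\xi,\xi') \ar[r] \ar[d]_p & \Sing N(\varphi) \ar[d] \ar[r]^-\sim
& \Sing|\cC(a,a')| \\
\cD(b,b') \ar[r]^-{\eta\circ e^*} & \Sing|\cD(fa,b')| & } \]
is a pullback. The composite of the top row is $q$. By Lemma
\ref{Moore} and S3, the right side of the square is a Kan fibration
and the marked arrow is a weak equivalence. Therefore $p$ satisfies
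F1. The bottom map is a weak equivalence by Lemma \ref{Equiv}(1), so
the top of the square is one as well, by right properness. Therefore
$q$ satisfies W1. Since $qj=\eta$, so does $j$.

Finally, let $(a,b,e)$ be an object of $\cP$ and $v:b\to b'$ a
homotopy equivalence in $\cD$. The morphism
\[ (\id_a,c_{ve},v):(a,b,e)\to(a,b',ve) \]
lifts $v$. Its image under $q$ is an identity, so it is a homotopy
equivalence by Lemma \ref{Equiv}(3). Thus $p$ satisfies F2. Lifting
$e$ in this way at the object $ja=(a,fa,\id_{fa})$ gives a homotopy
equivalence $ja\to(a,b,e)$. Hence $\pi_0j$ is essentially
surjective. It is fully faithful by W1, so $j$ satisfies W2.
\end{proof}

\section{The Model Category Structure}

We now check the axioms MC1--MC5 of \cite[3.3]{ds}. The first three
do not involve the factorization.

\begin{prop}\label{Axioms}
The category $\SC$ has all small limits and colimits. The weak
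equivalences have the two out of three property, and all three
classes of maps are closed under retracts.
\end{prop}

\begin{proof}
Regard $\SC$ as the full subcategory of simplicial objects in small
categories whose simplicial set of objects is discrete. The functor
sending a small category to its set of objects has both adjoints,
and discrete simplicial sets are closed under limits and colimits.
So $\SC$ is closed under limits and colimits, which are computed in
each simplicial degree.

Equivalences of categories have the two out of three property. For
W1, given $f:\cC\to\cD$ and $g:\cD\to\cE$, the only case which is
not immediate is that in which $f$ and $gf$ are weak equivalences.
Then $g$ is a weak equivalence on each $\cD(fa,fa')$. For arbitrary
objects $b,b'$ of $\cD$, choose homotopy equivalences $fa\to b$ and
$b'\to fa'$. By Lemma \ref{Equiv}, composition with these and with
their images under $g$ gives the horizontal weak equivalences in the
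commutative square
\[ \xymatrix{\cD(b,b') \ar[r]^-\sim \ar[d] & \cD(fa,fa') \ar[d]^\sim \\
\cE(gb,gb') \ar[r]^-\sim & \cE(gfa,gfa').} \]
Hence $g$ satisfies W1.

Conditions W1, W2, and F1 pass to retracts, as does any lifting
property. For F2, suppose that $f$ is a retract of a fibration $f'$.
Send the given homotopy equivalence into the target of $f'$, lift it
along $f'$, and apply the retraction to the lift.
\end{proof}

Limits and filtered colimits in $\SC$ are computed on objects and on
simplices of function complexes. It follows that maps out of
$\emptyset$, $\{x\}$, or $UX$ with $X$ finite commute with filtered
colimits. Thus the sets C1, C2, A1, and A2 permit the small object
argument \cite[10.5]{hirsch}, \cite[\S 7]{ds}, and countably many
stages suffice.

\begin{prop}\label{AFibs}
For a map $f:\cC\to\cD$, the following are equivalent:
\begin{enumerate}
\item $f$ is an acyclic fibration;
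\item $f$ satisfies W1 and F1 and is surjective on objects;
\item $f$ has the right lifting property with respect to C1 and C2.
\end{enumerate}
\end{prop}

\begin{proof}
By S1, lifting against C1 is equivalent to W1 and F1 together.
Lifting against C2 is surjectivity on objects. So (2) and (3) are
equivalent. If (1) holds, then by W2 each object $b$ of $\cD$
receives a homotopy equivalence $fa\to b$, and by F2 it lies in the
image of $f$.

If (2) holds, then W2 is immediate. Given a homotopy equivalence
$e:fa\to b$, choose $a'$ with $fa'=b$. The acyclic fibration
$\cC(a,a')\to\cD(fa,b)$ is surjective on vertices, and any lift of
$e$ is a homotopy equivalence by Lemma \ref{Equiv}(3). This proves
F2.
\end{proof}

\begin{prop}\label{ACofs}
Acyclic cofibrations have the left lifting property with respect to
fibrations.
\end{prop}

For the proof we need two closure properties.

\begin{lemma}\label{Pull}
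Fibrations are closed under composition and under pullback.
\end{lemma}

\begin{proof}
Closure under composition is clear. Let $f:\cC\to\cD$ be a fibration
and $g:\cB\to\cD$ any map. The function complexes of
$\cB\times_\cD\cC$ are pullbacks, so its projection to $\cB$
satisfies F1. Let $(b,c)$ be an object of $\cB\times_\cD\cC$ and
$v:b\to b'$ a homotopy equivalence. Lift $gv$ to a homotopy
equivalence $d:c\to c'$ in $\cC$. We must show that the morphism
$(v,d)$ is a homotopy equivalence. For any object $(b_0,c_0)$,
composition with $(v,d)$ is the map
\[ \cB(b_0,b)\times_{\cD(gb_0,gb)}\cC(c_0,c)\longrightarrow
\cB(b_0,b')\times_{\cD(gb_0,gb')}\cC(c_0,c') \]
induced by $v_*$, $(gv)_*$, and $d_*$. It is a weak equivalence by
Lemma \ref{Equiv}(1), condition F1 for $f$, and S2. Now apply Lemma
\ref{Equiv}(2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{ACofs}]
Suppose that in the left-hand square below $i$ is an acyclic
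cofibration and $f$ is a fibration:
\[ \xymatrix{\cA \ar[r] \ar[d]_i & \cC \ar[d]^f &&
\cA \ar[r]^j \ar[d]_i & \cP \ar[d] \\
\cB \ar[r] & \cD && \cB \ar[r]^= \ar@{-->}[ur] & \cB.} \]
Use Proposition \ref{Factor} to factor $\cA\to\cB\times_\cD\cC$ as a
weak equivalence $j:\cA\to\cP$ followed by a fibration. The
composite $\cP\to\cB\times_\cD\cC\to\cB$ is a fibration by Lemma
\ref{Pull}, and it is a weak equivalence because $i$ and $j$ are.
Since $i$ is a cofibration, the right-hand square has a lift.
Following this lift by $\cP\to\cB\times_\cD\cC\to\cC$ gives a lift
in the left-hand square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MC}]
Axioms MC1--MC3 are Proposition \ref{Axioms}. One half of MC4 is the
definition of a cofibration, and the other is Proposition
\ref{ACofs}. By Proposition \ref{AFibs}, the small object argument
for C1 and C2 factors any map as a cofibration followed by an
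acyclic fibration.

For the other half of MC5, write $f=pj$ as in Proposition
\ref{Factor}, and then write $j=ri$ with $i$ a cofibration and $r$
an acyclic fibration. The map $i$ is a weak equivalence because $j$
and $r$ are, and $pr$ is a fibration. So $f=(pr)i$ is the required
factorization.
\end{proof}

\begin{prop}\label{Proper}
The model category $\SC$ is right proper.
\end{prop}

\begin{proof}
Let $g:\cB\to\cD$ be a fibration and $h:\cC\to\cD$ a weak
equivalence. The projection $\cB\times_\cD\cC\to\cB$ satisfies W1 by
S1. Given an object $b$ of $\cB$, choose a homotopy equivalence
$gb\to hc$ and lift it to a homotopy equivalence $b\to b'$. Then
$(b',c)$ is an object of the pullback whose image is isomorphic to
$b$ in $\pi_0\cB$, and W2 follows.
\end{proof}

\section{The Generating Acyclic Cofibrations}

It remains to show that the sets A1 and A2 detect the fibrations.
For objects $c$ and $c'$ of a simplicial category $\cC$, possibly
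equal, let $\cC[c,c']$ be the object of $\scxy$ whose function
complexes and composition are those of $\cC$, with $x$ standing for
$c$ and $y$ for $c'$. It has an evident functor to $\cC$.

Note that if $\cH$ is an interval, then $\pi_0\cH$ has exactly one
map between any two objects. So every morphism of $\cH$ is a
homotopy equivalence, and $\{x\}\to\cH$ is a weak equivalence.

\begin{prop}\label{Gen}
A map in $\SC$ is a fibration if and only if it has the right
lifting property with respect to A1 and A2.
\end{prop}

We use the following lemma, which is essentially
\cite[Lemma 2.4]{bergner}. In the next section we derive it from
Proposition \ref{Factor}.

\begin{lemma}\label{Interval}
For every homotopy equivalence $e:b\to b'$ in a simplicial category
$\cD$, there are an interval $\cH$, a morphism $g:x\to y$ of $\cH$,
and a map $h:\cH\to\cD$ such that $hg=e$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{Gen}]
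By S1, lifting against A1 is equivalent to F1. Suppose that
$f:\cC\to\cD$ has the right lifting property with respect to A2, and
let $e:fa\to b$ be a homotopy equivalence. Choose $\cH$, $g$, and
$h$ as in Lemma \ref{Interval}, and lift $h$ to $\ell:\cH\to\cC$
with $\ell x=a$. Then $\ell g$ is a homotopy equivalence with source
$a$ which lifts $e$. So $f$ satisfies F2.

For the converse, by Proposition \ref{ACofs} it suffices to show
that each weak equivalence $\{x\}\to\cH$ in A2 is a cofibration in
$\SC$. Let $f:\cC\to\cD$ be an acyclic fibration, and suppose that
we are given $h:\cH\to\cD$ and an object $c$ with $fc=hx$. By
Proposition \ref{AFibs}, there is an object $c'$ with $fc'=hy$. The
induced map $\cC[c,c']\to\cD[hx,hy]$ in $\scxy$ satisfies W1 and F1.
By the definition of an interval, the map $\cH\to\cD[hx,hy]$ given
by $h$ lifts to $\cC[c,c']$. Composing with $\cC[c,c']\to\cC$ gives
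a lift of $h$ which sends $x$ to $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CG}]
We have seen that the generating sets permit the small object
argument. They detect the acyclic fibrations by Proposition
\ref{AFibs} and the fibrations by Proposition \ref{Gen}. Right
properness is Proposition \ref{Proper}.
\end{proof}

\section{Proof of Lemma \ref{Interval}}

Apply Proposition \ref{Factor} to the map $\{x\}\to\cD$ which picks
out $b$, obtaining a weak equivalence $j:\{x\}\to\cP$ and a
fibration $p:\cP\to\cD$. The unique map $\cP\to\{x\}$ is a
retraction of $j$ and hence a weak equivalence. So all function
complexes of $\cP$ are weakly contractible. By F2, the morphism $e$
lifts to a morphism $g_0:jx\to\xi$ of $\cP$. Put $\cG=\cP[jx,\xi]$.
Then $\cG$ has weakly contractible function complexes, and the map
$\cG\to\cD$ sends $g_0:x\to y$ to $e$. We still have to arrange
countability and the cofibration condition.

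We define subcategories $\cK_0\subseteq\cK_1\subseteq\cdots$ of
$\cG$, each with objects $x,y$ and countably many simplices. Let
$\cK_0$ be generated by $g_0$. Suppose that $\cK_m$ has been
defined, and let $L$ be a finite simplicial subset of $\cK_m(s,t)$,
where $s,t\in\{x,y\}$. The CW complex $|\cG(s,t)|$ is contractible
and $|L|\times[0,1]$ is compact. We can therefore choose a nonempty
finite $L'$ with $L\subseteq L'\subseteq\cG(s,t)$ such that
$|L|\to|L'|$ is null homotopic. There are only countably many $L$,
so the subcategory $\cK_{m+1}$ generated by $\cK_m$ and all the $L'$
has countably many simplices.

Let $\cK$ be the union of the $\cK_m$. Each $\cK(s,t)$ is nonempty.
Any map from a sphere to $|\cK(s,t)|$ factors through some $|L|$ as
above, and is thus null homotopic. Hence the function complexes of
$\cK$ are weakly contractible and have countably many simplices.

Finally, apply the small object argument for C1 alone to obtain a
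factorization
\[ \{x\}\amalg\{y\}\longrightarrow\cH\longrightarrow\cK. \]
The maps in C1 are bijective on objects, so this factorization lies
in $\scxy$. The first map has the left lifting property with respect
to all maps satisfying W1 and F1, and so is a cofibration in
$\scxy$. The second satisfies W1 and F1, so $\cH$ has weakly
contractible function complexes and $g_0$ lifts to a morphism
$g:x\to y$ of $\cH$.

By induction, each of the countably many stages in the construction
of $\cH$ has countably many simplices. Indeed, since
$\dot\Delta[n]$ and $\Delta[n]$ are finite, such a stage gives rise
to only countably many lifting problems over $\cK$. The next stage
is then generated under composition by the images of that stage and
of countably many categories $U\Delta[n]$. Therefore $\cH$ is an
interval, and the composite $h:\cH\to\cK\to\cG\to\cD$ sends $g$ to
$e$. \qed

\end{document}
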